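\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\def\Fraisse{Fra\"{\i}ss\'e}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\str}[1]{\mathbf{#1}}
\DeclareMathOperator{\Forb}{Forb_M}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}

\title{All Cherlin--Shelah--Shi classes have a finite Ramsey lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a class of graphs given by finitely many forbidden (not necessarily induced) subgraphs has a Ramsey lift in a finite relational language if and only if it has an $\omega$-categorical universal graph. The lift can be chosen finitely bounded, and the same holds for relational structures. This extends the theorem of Hubi\v cka and Ne\v set\v ril on bowtie-free graphs to its largest possible range. On the way we show that the algebraic closure in such a class has bounded arity.
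\end{abstract}

\section{Introduction}

Let $\F$ be a finite family of finite graphs. A graph is \emph{$\F$-free} if it has no subgraph, induced or not, isomorphic to a member of $\F$. We write $\Forb(\F)$ for the class of finite $\F$-free graphs. Hubi\v cka and Ne\v set\v ril~\cite{HNbowtie} proved that $\Forb(\F)$ has a finite Ramsey lift when $\F$ consists of the bowtie, that is, two triangles with one common vertex. We determine all finite families for which this is true. The answer connects Ramsey theory with model theory, and we begin with the background from both.

\subsection{Ramsey theory}

Embeddings are always induced. We write $\str C\longrightarrow(\str B)^{\str A}_k$ if for every $k$-colouring of the embeddings $\str A\to\str C$ there is a copy of $\str B$ in $\str C$ in which all embeddings of $\str A$ have one colour. A \emph{Ramsey class} is a hereditary, isomorphism-closed class of finite structures with the joint embedding property, in which such a $\str C$ exists for all $\str A$, $\str B$ and $k$.

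A \emph{lift} (or expansion) of a structure is obtained by adding relations, and the original structure is its \emph{shadow}. A \emph{Ramsey lift} of a class $\mathcal K$ is a Ramsey class whose shadows are exactly the members of $\mathcal K$. It is \emph{precompact} if each member of $\mathcal K$ has finitely many lifts, and \emph{finite} if its language is finite. A finite lift is \emph{finitely bounded} if it is described by finitely many forbidden induced substructures.

The theorem of~\cite{HNbowtie} has been generalised twice. Evans, Hubi\v cka and Ne\v set\v ril~\cite{EHN21} proved that free amalgamation classes with set-valued functions become Ramsey when ordered. This covers bowtie-free and bouquet-free graphs. The closest result to ours is due to Hubi\v cka and Ne\v set\v ril~\cite[Section 4.4.2]{HN19}. They obtain a precompact Ramsey lift for a family of connected forbidden structures with an $\omega$-categorical universal structure $\str U$, under an additional hypothesis. Each forbidden structure must either have no homomorphism-embedding to $\str U$, or be built from irreducible structures by free amalgamations over irreducible substructures. For graphs, the second alternative means that it is a tree of cliques.

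\subsection{Model theory}

A countable $\F$-free graph is \emph{universal} if every countable $\F$-free graph embeds into it. A countable structure is \emph{$\omega$-categorical} if its automorphism group has finitely many orbits on $n$-tuples for each $n$. In such a structure the \emph{algebraic closure} $\acl(X)$ consists of the vertices which have a finite orbit under the pointwise stabiliser of some finite subset of $X$.

Komj\'ath~\cite{Komjath} constructed a universal bowtie-free graph. Cherlin, Shelah and Shi~\cite{CSS} proved that, for connected forbidden graphs, the existentially complete $\F$-free graphs are $\omega$-categorical exactly when their algebraic closure is locally finite. By a \emph{Cherlin--Shelah--Shi class} we mean any class $\Forb(\F)$ with an $\omega$-categorical universal graph.

In general, $\omega$-categoricity does not guarantee a precompact Ramsey lift~\cite{EHN19,BHJN}. Whether homogeneity in a finite relational language guarantees a finite one is an open question of Bodirsky, Pinsker and Tsankov~\cite{BPT}.

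\subsection{Statement of results}

\begin{thm}\label{thm:main}
For every finite family $\F$ of finite graphs the following are equivalent:
\begin{enumerate}
\item there is an $\omega$-categorical universal $\F$-free graph;
\item $\Forb(\F)$ has a precompact Ramsey lift;
\item $\Forb(\F)$ has a finite, finitely bounded Ramsey lift.
\end{enumerate}
The same holds for structures in a finite relational language with finitely many forbidden monomorphisms.
\end{thm}

Compared with~\cite{HN19}, there is no hypothesis on the shape of the forbidden graphs, which need not even be connected, and the lift is finite. Finiteness comes from the following structural result. Put
$$\cl_k(X)=\bigcup\{\acl(Y):Y\subseteq X,\ |Y|\le k\}.$$

\begin{thm}\label{thm:arity}
In the existentially complete universal graph of a Cherlin--Shelah--Shi class there is $k$ such that $\acl(X)=\cl_k(X)$ for every set $X$.
\end{thm}

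\begin{example}
Consider digraphs with red and blue arcs. Require that no vertex is both a head and a tail, and that no vertex is a tail in both colours. Forbid also the $4$-cycle in which a red tail and a blue tail have two common heads. The closure of $X$ adds the common heads of such pairs in $X$, so it is locally finite. The $4$-cycle folds onto an allowed path, so the hypothesis of~\cite{HN19} fails. Moreover, a free amalgamation over a head can make that head algebraic over two vertices from different sides. The general proof has to deal with this effect.
\end{example}

Section~\ref{sec:structure} proves a pumping lemma for $\F$-free graphs. In Section~\ref{sec:closure} we use it to stratify the algebraic closure and to prove Theorem~\ref{thm:arity}. The lift is defined in Section~\ref{sec:homog}. Section~\ref{sec:ramsey} prepares the Ramsey tools, Section~\ref{sec:step} carries the Ramsey property from one stratum to the next, and Section~\ref{sec:final} completes the proof.

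We write the proofs for graphs. For relational structures, read ``tuple in a relation'' for ``edge'', and take connectivity in the Gaifman graph.

\section{Structure of $\F$-free graphs}\label{sec:structure}

Until Section~\ref{sec:final} we assume that there is an infinite $\omega$-categorical universal $\F$-free graph. By Saracino's theorem~\cite{Saracino}, it has an $\omega$-categorical model companion $M$. Thus $M$ is a universal $\F$-free graph in which every orbit of tuples is existentially definable. This is the existentially complete graph of Theorem~\ref{thm:arity}.

Fix $r\ge3$ bounding the number of vertices of each member of $\F$ (and the arities of the language). Fix $n_0\ge3$ bounding the number of vertices plus edges of each member.

A set $X\subseteq M$ is \emph{closed} if $\acl(X)=X$. We abbreviate $\acl(X\cup\{v\})$ to $\acl(Xv)$, and let $c(n)$ be the largest size of the closure of $n$ vertices. The \emph{type} of a vertex is its orbit. A map with finite domain is \emph{elementary} if it extends to an automorphism of $M$. By existential definability, every finite $W\subseteq M$ has a \emph{witness}: a finite induced subgraph $D\supseteq W$ such that every embedding $D\to M$ is elementary on $W$. We use Neumann's lemma (see~\cite{Hodges}) in the following form.

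\begin{itemize}
\item[(N)] If $X,Y,Y'$ are finite and $X$ is closed, then some automorphism fixes $X$ pointwise and maps $Y\setminus X$ outside $Y'$.
\end{itemize}

\begin{defn}[Systems]
A \emph{system} is a finite set $V$ covered by the images of finitely many injections $\beta_i\colon B_i\to V$, its \emph{members}, where the sets $B_i\subseteq M$ are closed. A \emph{realisation} is an injection $\theta\colon V\to M$ such that every $\theta\beta_i$ is elementary. The \emph{graph of the system} is obtained by attaching a witness of $B_i$ along each $\beta_i$, these witnesses being disjoint outside $V$.

A \emph{tree amalgam} is a system whose members are indexed by the nodes of a tree. Adjacent members are glued by an elementary bijection between closed \emph{gluing sets}, and there are no other identifications.
\end{defn}

By (N), every tree amalgam has a realisation, and every realisation extends to a copy of the graph of the system as a subgraph of $M$.

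\begin{lem}[Locality]\label{lem:local}
If any $n_0$ or fewer members of a system can be realised together, then the system has a realisation.
\end{lem}
\begin{proof}
Let $G$ be the graph of the system. Any two members can be realised together, so each witness is induced in $G$. A forbidden subgraph of $G$ would be covered by $n_0$ witnesses and would therefore occur in $M$. Hence $G$ embeds into $M$, and this embedding gives a realisation.
\end{proof}

For a graph $G$ and a set $X$ of its vertices, the \emph{blow-up} $G*X$ is the free amalgam over $X$ of countably many copies of $G$, called \emph{sheets}. We say that $X$ is \emph{$G$-closed} if $G*X$ is $\F$-free. It suffices to test $r$ sheets. The next lemma is a variant of~\cite[Lemma 5]{CSS}.

\begin{lem}\label{lem:blowup}
\begin{enumerate}
\item If $G$ is a subgraph of $M$, $X\subseteq G$ and $\cl_r(X)\cap G\subseteq X$, then $X$ is $G$-closed.
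\item If $X$ is $G$-closed and $G$ contains an induced copy of a witness of $W$, then, in this copy, $W\cap\acl(X\cap W)\subseteq X$.
\item If $X\subseteq M$ and $\cl_r(X)\subseteq X$, then $X$ is closed.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $F\subseteq G*X$ is forbidden. The parts of $F$ in the individual sheets outside $X$ avoid $\acl(F\cap X)$. By (N) they have disjoint copies in $M$ over this closure, so $F$ occurs in $M$.

(2) Embed $G*X$ into $M$. The sheets give each vertex of $W\setminus X$ infinitely many conjugates over $X\cap W$.

(3) Apply (1) and (2) with $G=M$.
\end{proof}

The following lemma is the main use of the finiteness of $\F$. Its proof borrows the pumping argument from the theory of finite automata.

\begin{lem}[Pumping]\label{lem:pump}
For every $b$ there is $N$ with the following property. Let a finite graph $G$ be the union of induced subgraphs $H_0,\dots,H_N$, each vertex lying in an interval of them. Let $X$ be $G$-closed. Suppose that the separators $K_t=H_{t-1}\cap H_t$ have size at most $b$ and are pairwise disjoint outside $X$. Then there is a $G$-closed set $X'\supseteq X\cup H_N$ with $X'\cap H_0=X\cap H_0$.
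\end{lem}
\begin{proof}
Merging consecutive subgraphs only strengthens the conclusion. So, by the $\Delta$-system lemma, we may assume that any two separators meet in the same set $Z_0\subseteq X$.

Embed $G*X$ into $M$ and put $Z=\acl(Z_0)$. Choose a witness $D$ of $Z$ whose size is bounded in terms of $b$, and with $D\cap X\subseteq Z$. All but finitely many sheets avoid $D\setminus X$. Replace $G$ by the union of such a sheet with $D$, adding no further edges, and add $D$ to $X$ and to every $H_t$. The new blow-up is a subgraph of $M$, and it suffices to treat the new graph. Now any two separators meet exactly in $D\subseteq X$, and no edge joins $D\setminus Z$ to a vertex outside $D$.

Let $\Gamma$ be any graph which contains $D$ as an induced subgraph, with no edge from $D\setminus Z$ to $\Gamma-D$, and let $X'\supseteq D$. We claim:
\begin{itemize}
\item[($*$)] $X'$ is $\Gamma$-closed, provided that its trace on $D\cup Y$ is $\Gamma[D\cup Y]$-closed for every connected $Y\subseteq\Gamma-D$ with $|Y|\le r$.
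\end{itemize}
Indeed, suppose that $F\subseteq\Gamma*X'$ is forbidden. Each component of $F-D$ spans an $\F$-free graph together with $D$. As $D$ is a witness, this graph has an embedding into $M$ which is the identity on $Z$. By (N) the images of the components can be made disjoint from each other and from $D$. Then $F$ occurs in $M$, which proves ($*$).

Enumerate every separator, listing $D$ first in a fixed order, and put $G_t=H_0\cup\dots\cup H_{t-1}$. The \emph{state} of a set $X'\subseteq G_t$ is the set of isomorphism types of the graphs $G_t[K_t\cup Y]$, $|Y|\le r$, with $K_t$ enumerated and $X'$ marked. Suppose that another marked graph is glued to $G_t$ along $K_t$. Whether the marked set is closed in the result depends on $(G_t,X')$ only through its state. The same is true of the state at a new separator in the attached graph.

Record for each $t$ the state of $X\cap G_t$, together with the set of states of those supersets of $X\cap G_t$ which agree with $X$ on $H_0$. The number of possible records is bounded in terms of $b$. For large $N$ we therefore find $s<t$ with the same record. Put $H=H_s\cup\dots\cup H_{t-1}$. Let $G^{(m)}$ arise from $G$ by replacing $H$ with a chain of $m\ge1$ copies of $H$, and keep the name $X$ for the marked set. Every further copy of $H$ leaves the record unchanged. Hence $X$ is $G^{(m)}$-closed. Moreover, it suffices to find, for some $m$, a $G^{(m)}$-closed superset of $X$ which agrees with $X$ to the left of the chain and contains everything to the right of it.

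Let $\Gamma$ be the chain of copies of $H$ indexed by $\mathbb Z$. A vertex outside $D$ lies in at most two consecutive copies. So a connected set of at most $r$ such vertices meets at most $r+1$ consecutive copies. Form $\widehat\Gamma$ by identifying every vertex of $X\setminus D$ with its translates by multiples of $r+3$. The image $\widehat X$ of $X$ is finite. In $\widehat\Gamma$, the copies whose indices lie in $r+1$ consecutive residue classes form the blow-up over $X$ of a chain of $r+1$ copies. This blow-up is $\F$-free. By ($*$), applied with all vertices marked, $\widehat\Gamma$ is $\F$-free.

Embed $\widehat\Gamma$ into $M$. Let $C$ be the trace on $\widehat\Gamma$ of the closure of $\widehat X$ together with the copies $0,\dots,r$. It is finite, and it is $\widehat\Gamma$-closed by Lemma~\ref{lem:blowup}(1). Any $r+1$ consecutive copies map injectively to $\widehat\Gamma$, so the preimage $C'$ of $C$ is $\Gamma$-closed by ($*$). The set $C'$ contains $X$ and the copies $0,\dots,r$. As $C$ is finite, $C'$ agrees with $X$ on the copies $-q,\dots,-q+r$ for large $q$.

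Use the copies $-q,\dots,r$ as the chain in $G^{(m)}$. Mark $X$ to the left of the chain, $C'$ on the chain, and everything to the right. By ($*$) the marked set is $G^{(m)}$-closed.
\end{proof}

\begin{corollary}\label{cor:tree}
Let $N$ be given by Lemma~\ref{lem:pump} for $b$. Let $G$ be the graph of a rooted tree amalgam with gluing sets of size at most $b$, and let $y$ be a vertex of the root member. Let $X$ be maximal among the $G$-closed sets avoiding $y$. Then there is no path of $N$ edges from the root on which no gluing set is contained in $X$ and consecutive gluing sets meet only within $X$.
\end{corollary}
\begin{proof}
Given such a path, let $H_t$ consist of the witness at its $t$-th node and all branches leaving the path at that node. Lemma~\ref{lem:pump} gives a larger $G$-closed set avoiding $y$.
\end{proof}

\section{Primes and the algebraic closure}\label{sec:closure}

\begin{defn}[Primes and towers]
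A \emph{pair} $(Z,S)$ consists of closed sets $Z\subseteq S$, where $Z$ is finite and $S$ is invariant under the pointwise stabiliser of $Z$. A vertex $p\in S\setminus Z$ is a \emph{prime} of the pair if the set
$$S_p=\{v\in S:p\notin\acl(Zv)\}$$
is closed, or equivalently if $p\notin\acl(S_p)$.

A \emph{successor} of $(Z,S)$ is a pair $(Z',S')$, where $Z'=\acl(Z\cup Q)$ for a finite, possibly empty, set $Q$ of primes, and
$$S'=\{v\in S:\text{every prime in $\acl(Zv)$ lies in $Z'$}\}.$$
A \emph{tower} is an infinite sequence of pairs which starts with $(\acl(\emptyset),M)$ and proceeds by successors.
\end{defn}

If a prime lies in $\acl(Z\cup Y)$ for some $Y\subseteq S$, then it lies in $\acl(Zy)$ for a single $y\in Y$. In particular $S'$ is closed. A vertex interalgebraic over $Z$ with a prime is a prime.

\begin{lem}\label{lem:primes}
Every pair with $S\ne Z$ has a prime.
\end{lem}
\begin{proof}
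Suppose not. For each $z\in S\setminus Z$ fix a finite $P(z)\subseteq S$ such that $z\in\acl(P(z))$ and $z\notin\acl(Zw)$ for all $w\in P(z)$. Put $W_z=\acl(Z\cup P(z))$, and take $N$ for $b=c(|Z|+1)$.

Build a tree amalgam of height $N$ whose root carries $W_y$ for some $y\in S\setminus Z$. A node carrying $W_z$ has one child for every $u\in\bigcup_{w\in P(z)}\acl(Zw)\setminus Z$. This child carries $W_u$ and is glued along $\acl(Zu)$. Let $G$ be the graph of the amalgam. By Lemma~\ref{lem:blowup}(1), $Z$ is $G$-closed. Extend $Z$ to a maximal $G$-closed set $X$ avoiding $y$.

Suppose we are at a node carrying $W_z$, with $z\notin X$. By Lemma~\ref{lem:blowup}(2), some $w\in P(z)$ lies outside $X$. Choose $u\in\acl(Zw)\setminus X$ with $\acl(Zu)$ minimal, and move to the corresponding child. All vertices of $\acl(Zu)\setminus X$ are interalgebraic with $u$ over $Z$. The next gluing set is closed and omits $u$, so it contains none of them. The resulting path contradicts Corollary~\ref{cor:tree}.
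\end{proof}

For a vertex $z$ put $z^-=\{v\in\acl(z):z\notin\acl(v)\}$. A \emph{$z$-family} is a set $J\ni z$ of images of $z$ under automorphisms fixing $z^-$ pointwise.

\begin{lem}\label{lem:orders}
There are linear orders $\prec$ and $\prec^*$ on the types of vertices with the following properties. Let $z\notin\acl(\emptyset)$, let $J$ be a $z$-family, and let $v\in\acl(J)$.
\begin{enumerate}
\item If $\acl(v)\cap J=\emptyset$, then $v\prec z$. In particular, $v\prec z$ for all $v\in z^-$.
\item If $z\notin\acl(z^-)$ and $v\notin\bigcup_{u\in J}\acl(u)$, then $v\prec^*z$.
\end{enumerate}
\end{lem}
\begin{proof}
Assign to each vertex $z$ the tower in which, at stage $t$, we add the set $Q_t(z)$ of all primes of $(Z_t,S_t)$ lying in $\acl(z)$. Then $Z_t\subseteq\acl(z)$ and $z\in S_t$ for all $t$. Eventually $z\in Z_t$. Otherwise $Z_t$ stabilises, while $S_t$ decreases strictly by Lemma~\ref{lem:primes}. This is impossible, since there are finitely many orbits over a finite set.

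Let $\rho(z)=(|Q_t(z)|)_{t\ge0}$. Obtain $\rho^*(z)$ from $\rho(z)$ by writing $\infty$ at position $t$ if $z\in Q_t(z)$. Both sequences depend only on the type of $z$. Let $\prec$ and $\prec^*$ refine the lexicographic orders of $\rho$ and $\rho^*$, respectively.

Let $\tau$ be least with $z\in Z_{\tau+1}$. Suppose that the towers of $v$ and $z$ agree up to a stage $t\le\tau$. Then $Z_t\subseteq z^-$, and hence $J\subseteq S_t$. Each prime in $\acl(v)$ lies in $\acl(u)$ for some $u\in J$. So it either belongs to $z^-$ or is interalgebraic with $u$. The second alternative is impossible for $t<\tau$, because then $z$ is not a prime. In case (1) it is also impossible for $t=\tau$. In these situations $Q_t(v)\subseteq Q_t(z)$, and if equality holds then the towers agree up to stage $t+1$.

In case (1), equality up to and including $\tau$ would give $z\in\acl(v)$. So $\rho(v)<\rho(z)$. In case (2), $v$ is not a prime at any of the stages considered, because $v\notin\bigcup_{u\in J}\acl(u)$. But $z$ is a prime at stage $\tau$, because $Q_\tau(z)\not\subseteq z^-$. So $\rho^*(v)<\rho^*(z)$.
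\end{proof}

Number the types $1,\dots,h$ according to $\prec$.

\begin{defn}[Tame types]
A type $j$ is \emph{tame} if there is $N\ge1$ such that the following holds. Let $X\subseteq W$ be closed sets, where $X$ contains all vertices of $W$ of type less than $j$. Let $U_0,\dots,U_N\subseteq W$ consist of vertices of type $j$, and suppose that
$$z\in\acl\bigl(X\cup\{w\in U_t:z\notin\acl(w)\}\bigr)\qquad\text{for all $t<N$ and $z\in U_{t+1}$}.$$
Then $U_N\subseteq X$.
\end{defn}

\begin{lem}\label{lem:tamearity}
There is $k$ such that $\acl(B)=\cl_k(B)$ whenever all vertices of $\acl(B)\setminus B$ have tame types.
\end{lem}
\begin{proof}
For $j=h,\dots,0$ we find $k_j\ge 2$ which works for all such sets $B$ that also contain every vertex of $\cl_{k_j}(B)$ of type at most $j$. The case $j=0$ is the lemma. By Lemma~\ref{lem:blowup}(3) we can take $k_h=r$. If $j$ is not tame, put $k_{j-1}=k_j$.

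Let $j$ be tame with constant $N$. Put $k=k_j$, $\ell=c(k^{N+1})$ and $k_{j-1}=k^{N+1}\ell$, and let $B$ satisfy the assumptions for $j-1$. Let $B_0=B$, and obtain $B_{i+1}$ from $B_i$ by adding all vertices of $\cl_k(B_i)$ of type at most $j$. By the choice of $k_j$ we have $\acl(B)=\cl_k(\bigcup_iB_i)$. So it suffices to show $B_i\subseteq\cl_\ell(B)$, which we do by induction on $i$.

Let $z\in B_{i+1}\setminus B_i$. Then $z\in\cl_{k\ell}(B)\setminus B$, so $z$ has type $j$. Fix at most $k$ vertices of $B_i$ whose closure contains $z$, and call them its \emph{premises}. If $w\notin B$ is a premise, then $z\notin\acl(w)$. Otherwise $z$ and $w$, having the same type, would be interalgebraic and would have been added at the same stage.

Put $U_N=\{z\}$, and let $U_t$ consist of the premises outside $B$ of the vertices of $U_{t+1}$. Let $W$ be the closure of all premises of vertices in $U_1\cup\dots\cup U_N$. There are at most $k^{N+1}$ of these premises, all in $B_i$. Hence $|W|\le\ell$ and $W\subseteq\cl_{k_{j-1}}(B)$. Thus $X=\acl(W\cap B)$ contains all vertices of $W$ of type less than $j$. Tameness gives $z\in X\subseteq\cl_\ell(B)$.
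\end{proof}

\begin{lem}\label{lem:tame}
Every type is tame.
\end{lem}
\begin{proof}
We use induction along $\prec^*$. Let $j,X,W,U_t$ be as in the definition. By Lemma~\ref{lem:orders}(1), $z^-\subseteq X$ for every $z\in W$ of type $j$. So we may assume that vertices of type $j$ satisfy $z\notin\acl(z^-)$. A failure of tameness involves only finitely many vertices. Intersecting all our sets with the closure of these vertices, we may assume that $W$ is finite.

By (N), Ramsey's theorem and $\omega$-categoricity, there are automorphisms $\gamma_q$, $q\in\mathbb Q$, with the following properties. They fix $X$ pointwise, $\gamma_0$ is the identity, the sets $\gamma_q(W\setminus X)$ are disjoint, and the enumerated tuples $\gamma_qW$ form an order-indiscernible sequence. For $z\in W\setminus X$ of type $j$ put
$$J(z)=\{\gamma_qz:q\in\mathbb Q\},\qquad K(z)=W\cap\acl(J(z)).$$
Then $J(z)$ is a $z$-family and $K(z)$ is closed. Indiscernibility gives
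\begin{equation}\label{eq:sym}
\gamma_qW\cap\acl(J(z))=\gamma_qK(z)\qquad\text{for all $q$}.
\end{equation}
By Lemma~\ref{lem:orders}(2) and the induction hypothesis, Lemma~\ref{lem:tamearity} applies to $\bigcup_q\acl(\gamma_qz)$. Hence each vertex of $K(z)$ is algebraic over $k$ members of $J(z)$. By indiscernibility these can be taken among $\gamma_{-k}z,\dots,\gamma_kz$. So $|K(z)|\le b:=c(2k+1)$. Take $N$ from Lemma~\ref{lem:pump} for this $b$.

If $u\in K(z)\setminus X$, then the type of $u$ is at least $j$. By Lemma~\ref{lem:orders}(1), $\acl(u)$ contains some $\gamma_qz$, and $q=0$ because $\acl(u)\subseteq W$. Thus $z\in\acl(u)$. It follows that for $z,w\in W\setminus X$ of type $j$,
\begin{equation}\label{eq:disj}
z\notin\acl(w)\ \Longrightarrow\ K(z)\cap K(w)\subseteq X.
\end{equation}
Indeed, a common vertex outside $X$ would give $z\in K(w)$, hence $w\in\acl(z)$, and hence $z\in\acl(w)$ by equality of types.

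Suppose that $y\in U_N\setminus X$. Consider the tree of all sequences $(z_N,\dots,z_t)$ with $z_N=y$, $z_i\in U_i\setminus X$ and $z_{i+1}\notin\acl(z_i)$. Put a copy of $W$ at each node, and glue the copy at $(z_N,\dots,z_t)$ to that of its parent along $K(z_t)$. Let $G$ be the graph of this tree amalgam, and let $X_0$ be the union of the copies of $X$.

We claim that $X_0$ is $G$-closed. Form a second amalgam on the same tree, with members $W'=\acl(\gamma_1W\cup\dots\cup\gamma_rW)$ and gluing sets $W'\cap\acl(J(z_t))$. By~\eqref{eq:sym}, it contains $r$ copies of the first amalgam which meet exactly in $X_0$. Realise it, and attach the witnesses by (N). This exhibits $r$ sheets of $G*X_0$ as a subgraph of $M$, proving the claim.

Extend $X_0$ to a maximal $G$-closed set $X'$ avoiding $y$. By Lemma~\ref{lem:blowup}(2), a node with $z_t\notin X'$ and $t>0$ has a child with $z_{t-1}\notin X'$. In view of~\eqref{eq:disj}, the resulting path contradicts Corollary~\ref{cor:tree}.
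\end{proof}

Theorem~\ref{thm:arity} follows from Lemmas~\ref{lem:tamearity} and~\ref{lem:tame}. Tameness also provides the well-foundedness needed for the Ramsey argument.

\begin{lem}\label{lem:towers}
Every tower contains a pair with $S_t=Z_t$.
\end{lem}
\begin{proof}
Write $S_t^j$ for the set of vertices of $S_t$ of type at most $j$. For $j=h,\dots,0$ we find $L$ such that
\begin{equation}\label{eq:tower}
S_{t+L}\subseteq\acl(Z_{t+L}\cup S_t^j)\qquad\text{for all $t$}.
\end{equation}
For $j=h$ take $L=0$. The case $j=0$ is the lemma.

Assume~\eqref{eq:tower} for $j$, and let $y\in S_{t+L+1}\setminus Z_{t+L+1}$. Then $y$ is not a prime at stage $t+L$. So $y$ is algebraic over vertices $w\in S_{t+L}$ with $y\notin\acl(Z_{t+L}w)$. Each such $w$ lies in $\acl(Z_{t+L}\cup Y)$ for a finite $Y\subseteq S_t^j$. Applying (N) over $\acl(Z_{t+L}w)$, we can choose $Y$ with $y\notin\acl(Y)$. Therefore
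$$y\in\acl\bigl(Z_{t+L}\cup\{u\in S_t^j:y\notin\acl(u)\}\bigr).$$
Let $N$ be the tameness constant of $j$, and put $L'=N(L+1)$. Apply tameness with $W=S_t$, with $X=\acl(Z_{t+L'}\cup S_t^{j-1})$, and with $U_i$ the set of vertices of type $j$ in $S_{t+i(L+1)}$. We obtain $S^j_{t+L'}\subseteq X$. One more use of~\eqref{eq:tower} gives the statement for $j-1$, with constant $L'+L$.
\end{proof}

\section{Homogenisation}\label{sec:homog}

Fix a linear order of $\acl(\emptyset)$, and consider finite closed sets with arbitrary linear orders extending it. By (N) these amalgamate with respect to increasing elementary maps. The usual \Fraisse{} construction gives a linear order $<$ on $M$ with two properties. Every such ordered closed set has an increasing elementary map into $(M,<)$. Every increasing elementary map between finite closed sets extends to an automorphism of $(M,<)$.

\begin{defn}[The lift]
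Let $k$ be as in Theorem~\ref{thm:arity} and put $m=kr$. The lift $M^+$ is obtained from $M$ by adding one relation for each orbit of the automorphism group of $(M,<)$ on tuples of length at most $m$.
\end{defn}

Since the closures of such tuples have bounded size, the language of $M^+$ is finite.

\begin{lem}\label{lem:homog}
The structure $M^+$ is homogeneous, and its age is finitely bounded.
\end{lem}
\begin{proof}
We first show, in the spirit of~\cite[Lemma 4]{CSS}, that a bijection $f\colon C\to C'$ of finite closed sets is elementary if it is elementary on all sets of at most $r$ vertices. Glue witnesses $D$ of $C$ and $D'$ of $C'$ along $f$. Suppose that the result contains a forbidden graph $F$, and put $Y=F\cap C$. The vertices of $F$ in $D'\setminus C'$ lie outside $\acl(f(Y))$. By (N), some automorphism extending $f^{-1}|_{f(Y)}$ moves them outside $D$. This places $F$ in $M$. So the glued graph is $\F$-free, and embedding it into $M$ shows that $f$ is elementary.

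Let $f$ be an isomorphism between finite substructures $A$ and $A'$ of $M^+$. For $v\in\acl(A)$ choose $A_v\subseteq A$ of size at most $k$ with $v\in\acl(A_v)$. All automorphisms of $(M,<)$ which extend $f|_{A_v}$ agree on the finite ordered set $\acl(A_v)$. Let $f(v)$ be their common value at $v$. For any $r$ vertices a single automorphism serves, because $m=kr$. So we obtain a well-defined increasing bijection $\acl(A)\to\acl(A')$ which is elementary on $r$-element sets. By the first paragraph it is elementary, and thus it extends to an automorphism of $M^+$.

Finally, let $A$ be a finite structure all of whose substructures with at most $n_0m$ vertices embed into $M^+$. By homogeneity, each of these substructures has a well-defined ordered closure. Take the closures of the subsets of size at most $m$. Identify and compare vertices of two of them as in the closure of the union of the two subsets. Looking at three subsets at a time, we see that this defines a linearly ordered system. It has a realisation by Lemma~\ref{lem:local}, and the image is closed by Theorem~\ref{thm:arity}. An increasing elementary map of this image into $(M,<)$ embeds $A$ into $M^+$.
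\end{proof}

\section{Ramsey structures}\label{sec:ramsey}

We use two classical results. By the theorem of Ne\v set\v ril--R\"odl~\cite{NR77} and Abramson--Harrington~\cite{AH}, the finite linearly ordered structures in a finite relational language form a Ramsey class. By the Hales--Jewett theorem~\cite{HJ}, for every finite set $E$ and every $k$ there is $d$ such that each $k$-colouring of $E^d$ has a monochromatic combinatorial line.

We also need a version of the iterated Partite Construction of Hubi\v cka and Ne\v set\v ril~\cite{HN19}, which builds on~\cite{NR89}. The method is theirs; we include a proof of the form used here.

Let $\Pi$ be a finite ordered set. Let $\E$ be a finite indexed family of increasing $a$-tuples in $\Pi$ which does not cover $\Pi$. Let $\Phi$ be a finite set, and let $\approx$ be an equivalence on $\Phi\times\E$. For $e\in\E$ and $\emptyset\ne\sigma\subseteq\{1,\dots,a\}$, the subtuple $e|\sigma$ is a \emph{$\sigma$-face}. Subsets of $\Pi$ are identified with increasing tuples.

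Consider the pairs $(x,f)$ with $x\in\Phi$ and $\emptyset\ne f\subseteq\Pi$. Take the equivalence on them generated by identifying $(x,e|\sigma)$ with $(x',e'|\sigma)$ whenever $(x,e)\approx(x',e')$. Its classes are called \emph{marks}. A \emph{$\Pi$-system} is a family of \emph{members} $(x,\psi)$, where $x\in\Phi$ and $\psi$ is an injection defined on $\Pi$. We view it as a relational structure in which each tuple $\psi(f)$ carries the mark of $(x,f)$.

Form a multigraph on $\Phi$, with an edge from $x$ to $x'$ for every two distinct pairs $(x,e)\approx(x',e')$. Take the universal covering tree of each component. Put a copy of $\Pi$ at every node, and glue $e$ to $e'$ along every edge. The result is a $\Pi$-system $\str T$, whose members are the nodes. Lifting paths and applying deck transformations shows that any two tuples of $\str T$ with the same mark are conjugate under an automorphism of $\str T$.

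\begin{lem}\label{lem:sparse}
For all $n$ and $k$ there is a finite $\Pi$-system $\str H$ such that:
\begin{enumerate}
\item for every $k$-colouring of the tuples $\psi(e)$, one can select a member $(x,\psi_x)$ for each $x\in\Phi$ so that the colour of $\psi_x(e)$ depends only on the mark of $(x,e)$;
\item every substructure of $\str H$ with at most $n$ vertices has a homomorphism to $\str T$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $n$, and also ensure that no set of vertices carries two different marked tuples. For $n=0$, take the disjoint union of one ordered member for each $x\in\Phi$. Apply the Ne\v set\v ril--R\"odl theorem successively to the substructures induced on the tuples $e$. Take as members all embedded copies of the original members.

Suppose that $\str H$ works for $n$. A \emph{picture} is a $\Pi$-system with a projection $\pi$ to $\str H$ which sends members to members with the same $x$. The first picture consists of disjoint copies of the members of $\str H$. We process the tuples $\tilde e=\psi(e)$ of $\str H$ one by one.

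Given the current picture $\str P$, let $V_j$ be the preimage of the $j$-th entry of $\tilde e$. Let $E$ be the set of marked tuples projecting onto $\tilde e$, and take $d$ from the Hales--Jewett theorem. The next picture contains the sets $V_j^d$, and one \emph{standard copy} of $\str P$ for each line in $E^d$. In this copy, $v\in V_j$ is represented by the sequence which has $v$ at the variable coordinates, and the $j$-th entry of the constant letter at every other coordinate. The remaining vertices of the copy are private to it.

Standard copies are induced. Indeed, if a marked tuple lies in one standard copy and comes from another, then it has no private vertex. Reading it at a variable coordinate of the first line gives a marked tuple of $\str P$, whose mark is determined by the projection.

Every $k$-colouring is constant on the tuples over $\tilde e$ in some standard copy. By backward induction, the last picture contains a copy of the first in which the colour of a tuple depends only on its projection. So (1) for $\str H$ gives (1) for the last picture.

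We verify (2) for $n+1$ by induction along the pictures. It is clear for the first picture. Let $Y$ be a set of $n+1$ vertices of a later one. If $\pi$ is not injective on $Y$, we use (2) for $\str H$. If $Y$ lies in a standard copy, we use the previous picture. If $Y$ has no private vertex, then it projects into $\tilde e$, which has a homomorphism to $\str T$.

In the remaining case, choose a standard copy with a private vertex in $Y$. Let $Y_1$ be the part of $Y$ in this copy, and let $Y_2$ be $Y$ without the private vertices of the copy. Both are proper subsets of $Y$, and every marked tuple in $Y$ lies in one of them. Take homomorphisms from $\pi(Y_1)$ and $\pi(Y_2)$ to $\str T$. The set $\pi(Y_1\cap Y_2)$ is empty or is a marked subtuple of $\tilde e$. So the two homomorphisms agree on it after we compose one with an automorphism of $\str T$. Together they give a homomorphism on $Y$.
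\end{proof}

\section{Adding primes preserves the Ramsey property}\label{sec:step}

A \emph{decorated set} is a finite closed subset of $M$ with a linear order, in which every vertex has a label from some finite set. An \emph{embedding over $Z$} is an elementary map which fixes $Z$ pointwise and preserves the order and the labels. Decorated sets can be amalgamated: realise the tree amalgam, pass to the closure, and extend the decoration.

A finite closed set $A\supseteq Z$ is \emph{Ramsey over $Z$} if for every decoration of $A$, every decorated $B\supseteq Z$ and every $k$ there is a decorated $C$ with $C\longrightarrow(B)^A_k$ for embeddings over $Z$. By iteration, finitely many such sets $A$ can be treated at once. A pair $(Z,S)$ is \emph{Ramsey} if every finite closed $A$ with $Z\subseteq A\subseteq S$ is Ramsey over $Z$.

\begin{prop}\label{prop:step}
If all successors of a pair $(Z_*,S)$ are Ramsey, then so is $(Z_*,S)$.
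\end{prop}

The proof occupies this section. Primes are always those of $(Z_*,S)$. We prove the following by induction on $a$: if $Z=\acl(Z_*\cup Q)$ for a finite set $Q$ of primes, and a finite closed set $A$ with $Z\subseteq A\subseteq S$ has $a$ primes outside $Z$, then $A$ is Ramsey over $Z$. The case $a=0$ is the hypothesis. So fix $Z$, $A$ and $k$, with $a>0$.

The \emph{support} $\supp(v)$ of $v\in S$ is the set of primes in $\acl(Z_*v)\setminus Z$. A vertex is \emph{low} if its support is empty. The low vertices form a closed set, namely the second coordinate of the successor given by $Z$.

We may assume $B\subseteq S$, since a solution for $B\cap S$ can be extended by attaching a copy of $B$ to each copy of $B\cap S$. Likewise, all solutions may be taken inside $S$.

\subsection{Reduction to a partite problem}

It suffices to prove the following statement.
\begin{itemize}
\item[(P)] Suppose that $A$ is labelled injectively, and let $P$ be a finite labelled closed set with $Z\subseteq P\subseteq S$. Then there is a labelled closed set $C$ with $C\longrightarrow(P)^A_k$ for label-preserving elementary maps fixing $Z$.
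\end{itemize}
Indeed, let $A$ and $B$ be decorated. The product Ramsey theorem gives a finite ordered set $R\supseteq Z$ with $R\longrightarrow(B)^A_k$ for increasing maps fixing $Z$. Amalgamate over $Z$ one copy of $B$ for each such map $B\to R$, and append to each label the position of the vertex in $R$. Apply (P) successively for all increasing maps $A\to R$ fixing $Z$, each regarded as a refinement of the labelling of $A$. Order the result by positions, breaking ties arbitrarily. For any colouring we find a copy of the amalgam in which the colour of a copy of $A$ depends only on its positions. The choice of $R$ then gives a monochromatic copy of $B$.

To prove (P), order $A$ and $P$ by their labels, breaking ties arbitrarily. Let $\E$ be the set of embeddings $A\to P$ over $Z$, which we may assume to be nonempty. Let $p_1<\dots<p_a$ be the primes of $A$ outside $Z$. Let $\Pi$ consist of the primes of $P$ outside $Z$ and one dummy element. Each $e\in\E$ gives the tuple $(e(p_1),\dots,e(p_a))$ in $\Pi$, and so we can speak of $\sigma$-faces. Because of the labels, an element of $\Pi$ occurs in at most one position of these tuples.

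\subsection{Templates}

We enlarge $P$ so that each face carries a fixed Ramsey object. This is inspired by the extension process of Ne\v set\v ril and R\"odl~\cite{NR87}; see also~\cite{RR}.

\begin{defn}
A \emph{template} is a finite family of decorated sets $B$ with $P\subseteq B\subseteq S$, called \emph{blocks}. For each block $B$ and each $e\in\E$ there is a closed \emph{interface} $B_e$, with $e(A)\subseteq B_e\subseteq B$, and this interface has a \emph{kind}. We require:
\begin{enumerate}
\item $B_e$ has the same primes as $e(A)$;
\item interfaces $B_e$ and $B'_{e'}$ of the same kind are isomorphic over $Z$, by a map taking $e$ to $e'$;
\item for every $k$-colouring of the kinds, there is a block all of whose interfaces have the same colour.
\end{enumerate}
\end{defn}

The isomorphisms in (2) are unique, because interfaces are ordered. We use them to identify interfaces of the same kind. The \emph{trivial template} has the single block $P$, the interfaces $e(A)$, and one kind.

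Given a template and a nonempty $\sigma\subseteq\{1,\dots,a\}$, we define its \emph{$\sigma$-extension}. Put $Z_\sigma=\acl(Z\cup\{p_j:j\in\sigma\})\subseteq A$. The restriction of $e$ to $Z_\sigma$ depends only on the face $f=e|\sigma$. An embedding $g$ of a block, or of $B_e$, is \emph{$f$-pointed} if $ge$ is the identity on $Z_\sigma$.

Amalgamate over $Z_\sigma$ one $f$-pointed copy of $B$ for each block $B$ and each $\sigma$-face $f$. The pointed copies of the interfaces have fewer than $a$ primes outside $Z_\sigma$. So the induction hypothesis gives a decorated set $\Lambda\supseteq Z_\sigma$ with the following property. For every $k$-colouring of the pairs (kind, pointed embedding into $\Lambda$ of the interface of this kind), there is a copy of the amalgam over $Z_\sigma$ in which the colour depends only on the kind. Put
$$\Lambda_\sigma=\{\lambda\in\Lambda:\supp(\lambda)\subseteq Z_\sigma\}.$$

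There is one new block $B'$ for every old block $B$ and every choice of $f$-pointed embeddings $g_f\colon B\to\Lambda$, one for each $\sigma$-face $f$. It is the amalgam of $B$ with one copy of $\Lambda$ for each $f$, glued along $g_f$. Thus we have embeddings $\iota_f\colon\Lambda\to B'$ such that $\iota_fg_f$ is the identity on $B$. For $f=e|\sigma$ put
$$B'_e=\iota_f\bigl(\acl(g_f(B_e)\cup\Lambda_\sigma)\bigr).$$
The kind of $B'_e$ is the pair consisting of the kind of $B_e$ and the map $g_f|_{B_e}$.

Condition (1) holds by the defining property of primes. For (2), the isomorphism is a restriction of $\iota_{f'}\iota_f^{-1}$, and it extends the isomorphism of the old interfaces. For (3), given a colouring of the new kinds, choose a copy of the amalgam in $\Lambda$ on which the colour depends only on the old kind. Then choose $B$ by (3) for the old template, and take the maps $g_f$ from this copy. So the $\sigma$-extension is a template.

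\subsection{The construction}

Start with the trivial template and perform extensions for a sequence $\sigma_1,\dots,\sigma_s$. The first $s_0=2^a-1$ terms list all nonempty subsets of $\{1,\dots,a\}$. They are followed by the sequence $\{1\},\dots,\{a\}$, repeated $n_0$ times.

A final block $B$ comes with a chain of blocks $P=B^0\subseteq\dots\subseteq B^s=B$, and with interfaces $B_e^i$ at every level $i$. Equal kinds at level $s$ imply equal kinds at all levels. We write $\Lambda^i$, $g_f^i$ and $\iota_f^i$ for the objects used in the $i$-th extension. Without a superscript, $g_f$ and $\iota_f$ refer to the unique $i\le s_0$ for which $f$ is a $\sigma_i$-face.

The low parts of the final interfaces are Ramsey over $Z$, by the case $a=0$. Hence there is a decorated set $L$ with the following property. For every $k$-colouring of the pairs (kind, embedding into $L$ of the low part of the interface of this kind), the low parts of all final blocks can be embedded into $L$ so that the colour depends only on the kind.

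Let $\Phi$ be the set of pairs $(B,\varphi)$, where $B$ is a final block and $\varphi$ embeds its low part into $L$ over $Z$. Put $((B,\varphi),e)\approx((B',\varphi'),e')$ if $B_e$ and $B'_{e'}$ have the same kind, and $\varphi$ and $\varphi'$ agree on their low parts. Let $\str T$ be as in Section~\ref{sec:ramsey}. Take $\str H$ from Lemma~\ref{lem:sparse}, for $n=n_0|\Pi|$ and $k^{|\Phi||\E|}$ colours. A member $t$ of $\str H$ consists of $B_t$, $\varphi_t$ and $\psi_t$.

For each member $t$ define an injection $\beta_t$ on $P$. For $v\in P$ with $f=\supp(v)$, put
$$\beta_t(v)=\begin{cases}
\varphi_t(v)&\text{if $f=\emptyset$},\\
(\psi_t[f],\,g_f(v))&\text{if $f$ is a face},\\
(\psi_t[f],\,v)&\text{otherwise}.
\end{cases}$$
Here $\psi_t[f]$ is the image of $f$ as a set, and $g_f$ is taken for the block $B_t$. Let $V$ be the system with members $\beta_t$.

Consider at most $n_0$ members of $\str H$ and a homomorphism from their union to $\str T$. It maps each member $t$ onto a node $\bar t$ with the same $B_t$ and $\varphi_t$. This is because the mark of $(x,\Pi)$ determines $x$. The nodes containing a given vertex of $\str T$ form a subtree, and we obtain the following.
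\begin{itemize}
\item[($\dagger$)] Suppose that $\psi_t[f]=\psi_{t'}[f']$. Then either $\bar t=\bar t'$ and $f=f'$, or $f$ and $f'$ are $\sigma$-faces for the same $\sigma$, and this face is glued along every edge of the path from $\bar t$ to $\bar t'$.
\end{itemize}
In particular, vertices of $P$ which are identified in $V$ have the same label.

Supports are also well defined in $V$: if $\beta_t(v)=\beta_{t'}(v')$, then $\beta_t(\supp(v))=\beta_{t'}(\supp(v'))$. This is clear for low vertices and in the first case of ($\dagger$). In the second case, corresponding primes have the form $e(p_j)$ and $e'(p_j)$. Their supports are corresponding subfaces, and both images have second coordinate $p_j$. Note that the support of a vertex of $V$ which is not low determines its first coordinate.

\begin{lem}\label{lem:arrow}
For every $k$-colouring of the maps $\beta_te$, there is $t$ such that all $\beta_te$, $e\in\E$, have the same colour.
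\end{lem}
\begin{proof}
The map $\beta_te$ is determined by the tuple $\psi_t(e)$ together with the $\approx$-class of $((B_t,\varphi_t),e)$. Indeed, the class determines $\varphi_te$ on the low vertices of $A$. It also determines $g_fe$ for every face $f$ of $e$.

Colour each tuple by the list of colours that it gives for the various $\approx$-classes, filling undefined entries arbitrarily. Lemma~\ref{lem:sparse}(1) selects a member for each element of $\Phi$, so that the colour of $\beta_te$ depends only on the $\approx$-class. By the choice of $L$, we can then select $\varphi$ for each block so that the colour depends only on the kind. Condition (3) for templates gives the required block.
\end{proof}

It remains to realise $V$ in $M$. Then (P) holds for the closure of the image, normalised by an automorphism so that $Z$ is fixed, and with the labels extended arbitrarily.

\subsection{Realising the construction}

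By Lemma~\ref{lem:local} it suffices to realise the union $V'$ of at most $n_0$ members. Call a map $\theta\colon V'\to M$ \emph{good} if it has the following properties: it fixes $Z$, every $\theta\beta_t$ is elementary, and distinct vertices with the same support have distinct images.

\begin{lem}\label{lem:good}
There is a good map.
\end{lem}
\begin{proof}
Fix a homomorphism to $\str T$ as above, and let $U$ be a subtree of nodes of $\str T$. A \emph{$U$-family of level $i$} consists of elementary maps $\theta_u\colon B_u^i\to M$, $u\in U$, with two properties. Each $\theta_u$ agrees with $\varphi_u$ on low vertices. Along each edge of $U$, the two maps agree on the interfaces of level $i$. By restriction, a family of level $i$ gives one of every smaller level. A single node $u$ has a family of level $s$, since $\varphi_u$ extends to an automorphism.

Suppose that $\sigma_i=\{j\}$. Let $p$ be a vertex of $\str T$ which occurs in position $j$ and lies in a node of $U$. Let $T_p$ be the subtree of nodes containing $p$. We claim that a $U$-family of level $i$ gives a $(U\cup T_p)$-family of level $i-1$.

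For $w\in T_p$, write $g_w$ and $\iota_w$ for the maps $g_f^i$ and $\iota_f^i$ of the block $B_w$, where $f$ is the face which represents $p$ at $w$. Let $u$ be the node of $U$ nearest to $w$; it belongs to $T_p$. Define
$$\theta_w=\theta_u\,\iota_u\,g_w\qquad\text{on }B_w^{i-1}.$$
For $w=u$ this is the restriction of $\theta_u$. At the other nodes of $U$ we also restrict.

Let $ww'$ be an edge of $T_p$. The two interfaces have the same kind at level $i$, so $g_w$ and $g_{w'}$ agree on the interfaces of level $i-1$. Thus $\theta_w$ and $\theta_{w'}$ agree there. Moreover, the interfaces of level $i$ contain the copies of the whole low part of $\Lambda^i$. So $\varphi_w\iota_w=\varphi_{w'}\iota_{w'}$ on this low part. Following the path from $u$ to $w$, we get for every low $v\in B_w^{i-1}$
$$\theta_w(v)=\varphi_u\iota_ug_w(v)=\varphi_w\iota_wg_w(v)=\varphi_w(v).$$
This proves the claim.

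Join two of our members if they share a vertex in $\str H$, and treat each connected component separately. Its nodes $\bar t$ can be reached from one of them by adding fewer than $n_0$ subtrees $T_p$, one at a time. Each addition uses at most one round of the sequence $\{1\},\dots,\{a\}$. So we obtain a $U$-family of level $s_0$, where the subtree $U$ contains all nodes of the component. Put $\theta(\beta_t(v))=\theta_{\bar t}(v)$.

On low vertices $\theta$ is the identity of $L$. For the other vertices, consider two members with $\psi_t[f]=\psi_{t'}[f']$ and apply ($\dagger$). In its first case, $\theta_{\bar t}=\theta_{\bar t'}$. In the second case, the path from $\bar t$ to $\bar t'$ lies in $U$. Its interfaces of level $s_0$ contain the copies of the set $\Lambda_\sigma$ used among the first $s_0$ extensions. So $\theta_{\bar t}\iota_f$ and $\theta_{\bar t'}\iota_{f'}$ are the same injection on $\Lambda_\sigma$. The second coordinates $g_f(v)$ lie in $\Lambda_\sigma$, and $v=\iota_fg_f(v)$. In both cases, $\theta$ is well defined and injective on the vertices with the given first coordinate.
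\end{proof}

\begin{lem}\label{lem:injective}
A good map with the largest possible image is injective.
\end{lem}
\begin{proof}
Suppose that $\theta(u)=\theta(u')$ with $u\ne u'$. The supports of $u$ and $u'$ are different and have the same size. So there is $p\in\supp(u)\setminus\supp(u')$.

Let $W\subseteq S$ be the closure of the image of $\theta$, and put $X=W\cap S_{\theta(p)}$. This set contains $Z$, and it is closed because $\theta(p)$ is a prime. By (N), some automorphism $\gamma$ fixes $X$ pointwise and moves $W\setminus X$ outside $W$. Let $\theta'$ be $\gamma\theta$ on the vertices whose support contains $p$, and $\theta$ on the others.

In a member containing $p$, the vertices mapped outside $X$ are exactly those whose support contains $p$. So $\theta'=\gamma\theta$ on such a member. On every other member $\theta'=\theta$. Vertices separated by $\theta$ remain separated, and in addition $\theta'(u)\ne\theta'(u')$. Thus $\theta'$ is a good map with a larger image, a contradiction.
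\end{proof}

An injective good map is a realisation of $V'$. This proves (P), and with it Proposition~\ref{prop:step}.\qed

\section{Putting it together}\label{sec:final}

\begin{thm}\label{thm:ramsey}
The age of $M^+$ is a Ramsey class.
\end{thm}
\begin{proof}
Suppose that the pair $(\acl(\emptyset),M)$ is not Ramsey. Proposition~\ref{prop:step} then gives a tower in which no pair is Ramsey. By Lemma~\ref{lem:towers}, this tower contains a pair $(Z,Z)$. Such a pair is trivially Ramsey, a contradiction.

Now let $A$ and $B$ be finite substructures of $M^+$. Decorate their closures with the order $<$ and a single label. Take $C\longrightarrow(\acl(B))^{\acl(A)}_k$, and embed $C$ into $(M,<)$. Increasing elementary maps between closed subsets of $(M,<)$ are embeddings of substructures of $M^+$. By Lemma~\ref{lem:homog}, every embedding $A\to B$ extends to such a map $\acl(A)\to\acl(B)$. Colouring each such map of $\acl(A)$ by its restriction to $A$, we obtain $C\longrightarrow(B)^A_k$.
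\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). If the universal graph is finite, name its vertices by unary relations and take the age of the result. Otherwise the age of $M^+$ is a lift of $\Forb(\F)$, and (3) follows from Lemma~\ref{lem:homog} and Theorem~\ref{thm:ramsey}.

Clearly (3) implies (2).

Assume (2). A Ramsey class is an amalgamation class~\cite{Nesetril}, and by precompactness the \Fraisse{} limit of the lift is $\omega$-categorical. Its shadow is an $\omega$-categorical graph with age $\Forb(\F)$. By compactness, every countable $\F$-free graph embeds into this shadow.
\end{proof}

By the correspondence of~\cite{KPT,NVT}, we also obtain the following.

\begin{corollary}
The automorphism group of $(M,<)$ is extremely amenable, and the universal minimal flow of the automorphism group of $M$ is metrisable.
\end{corollary}

\section{Concluding remarks}

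For connected forbidden graphs, Theorem~\ref{thm:main} and~\cite[Theorem 3]{CSS} show that a finite Ramsey lift exists exactly when the algebraic closure is locally finite. This confirms the expectation expressed in~\cite{HNbowtie} for classes with a unary, locally finite closure. It does so without settling the conjecture, discussed there, that a single forbidden graph can give no other locally finite closure.

Our lift is less explicit than the one found for the bowtie, and we do not claim that it has the lift (expansion) property. It would be interesting to describe the admissible orderings in general.

When the closure is not locally finite, Theorem~\ref{thm:main} rules out a precompact Ramsey lift. One may still ask for a Ramsey theorem for closed embeddings. The basic case is that of graphs of girth five; see~\cite{HK}, and~\cite{RR} for colourings of edges. This question is not answered here, because Lemma~\ref{lem:pump} relies on local finiteness.

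\end{document}
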